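# Two-point functions with an invariant Planck scale and positive transition probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-point function can be made finite at the Planck scale without selecting a frame, but the detector probabilities it predicts can then be negative. We construct a Lorentz-invariant two-point function, bounded by $l_P^{-2}$, whose probabilities are nonnegative on every worldline with proper acceleration below a prescribed sub-Planckian value $A$. Without any subtraction, it reproduces the Planck spectrum at accelerations $a\le A$ up to an error of order $A^4l_P^3$. The earlier subtracted models have an error of order $a^2l_P$. We prove that our order is optimal: every bounded invariant function with this positivity property and normal low-energy decay rates excites inertial detectors at a rate of at least that order. Positivity and the error bound also hold for geodesic observers in de Sitter space and for the Hawking radiation of a time-dependent collapse.

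## I. Introduction

Two principles shape the vacuum of a quantum field: probabilities are nonnegative, and no inertial frame is preferred. Together with positivity of the energy, they lead to the Källén–Lehmann representation [1]. The two-point function of a scalar field must then be at least as singular at short distances as that of a free massless field,

$$W_0(x,y)=\frac{1}{4\pi^2(x-y)^2}.\tag{1}$$

This singularity also underlies the thermal radiation associated with black holes, accelerated observers and de Sitter space [2]. It is therefore natural to ask what becomes of these effects if gravity replaces the divergence by a finite value.

Agulló, Navarro-Salas, Olmo and Parker [3] studied this question with the invariant deformation

$$W_0\ \longrightarrow\ \frac{W_0}{1-l_P^2W_0}.\tag{2}$$

For a detector with gap $w$ and uniform acceleration $a$ they obtained, after subtracting the inertial response, the rate

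$$\frac{1}{2\pi}\left[\frac{w}{e^{2\pi w/a}-1}-\frac{l_Pa^2}{32\pi}+\dots\right].\tag{3}$$

They found the same expression for de Sitter and black hole horizons. Later work with an invariant cutoff also gave a correction linear in $l_P$ [4].

The rate (3) becomes negative when $w$ exceeds roughly $(a/2\pi)\ln(1/al_P)$, and the unsubtracted rate is negative even at rest. A negative rate also appears in the Gaussian model of Nicolini and Rinaldi [5]. Campo [6] showed that (2) and the zero-point-length propagator of [7] have no acceptable spectral function, and he objected to the subtraction. The robustness of thermal effects in these models has thus been established only for quantities that are not probabilities.

By [1], no bounded function can define an ordinary field theory. A detector, however, probes the two-point function only along its own worldline, and a model with a Planck scale need only describe sub-Planckian accelerations. We show that boundedness, invariance and positivity are compatible for all such detectors. The price is a small excitation rate of inertial detectors, and we determine its least possible order of magnitude.

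Section II states the result and Section III defines the deformation. Section IV proves positivity and computes the response of accelerated detectors. Section V proves optimality. Sections VI and VII treat de Sitter space and black holes, and Section VIII gives our conclusions.

## II. Invariant two-point functions and detector probabilities

We set $\hbar=c=1$, use the signature $(-+++)$, and write $\Lambda=1/l_P$. From now on $C$ and $c$ denote positive numerical constants that may change from line to line. They never depend on the worldline, the switching function or any scale. The $L^2$ norm is $\|\cdot\|$. We often use Schur's bound: a kernel dominated by $\phi(s-s')$ has operator norm at most $\int\phi$.

At timelike separation, an invariant two-point function depends only on the signed geodesic proper time $\tau$ between the points:

$$W=\frac{f(\tau)}{4\pi^2},\qquad f(\tau)=\int e^{-ik\tau}m(k)\,dk.\tag{4}$$

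The standard theory has $f_0=-(\tau-i0)^{-2}$ and $m=k_+\equiv\max(k,0)$.

Let $x(s)$ be a smooth timelike worldline parametrized by proper time. Write $t=s-s'$, and let $\tau=\tau(s,s')$ be the signed geodesic time from $x(s')$ to $x(s)$. Up to a positive factor, the first-order transition probability of a detector is

$$P_f[h]=\iint \overline{h(s)}\,h(s')\,f(\tau)\,ds\,ds'.\tag{5}$$

Here $h$ is the switching function multiplied by $e^{iws}$. We allow any complex $h\in C_0^\infty$, and write $P_0$ for $P_{f_0}$.

Put $\tilde h(k)=\int h\,e^{iks}ds$, and call the support of $\tilde h$ the spectrum of $h$. An inertial detector has $P_f=\int m|\tilde h|^2dk$. For uniform acceleration $a$, the rate is

$$\dot F_a(w)=\frac1{4\pi^2}\int e^{-iwt}f\!\left(\tfrac2a\sinh\tfrac{at}2\right)dt,\qquad \dot F_0(w)=\frac{m(-w)}{2\pi}.\tag{6}$$

Positive $w$ describes excitation and negative $w$ describes decay.

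We call $W$ **$A$-positive** if $P_f[h]\ge0$ for every $h$ and every worldline whose proper acceleration is at most $A$. Nothing is assumed about derivatives of the acceleration. On each such worldline $W$ is then a Gram kernel, so the usual Fock construction realizes it as the two-point function of a Hermitian field on a Hilbert space.

**Theorem.** *Let $0<A\le c/l_P$.*

*(i) There is a continuous, invariant, $A$-positive function $W$ with $|W|\le l_P^{-2}$ and $W/W_0\to1$ at large invariant separation, such that*

$$\left|\dot F_a(w)-\frac{1}{2\pi}\frac{w}{e^{2\pi w/a}-1}\right|\le C A^4l_P^3\tag{7}$$

*for all $0\le a\le A$ and all $w>-1/(2l_P)$.*

*(ii) Let $W$ be any continuous, invariant, $A$-positive function with $|W|\le l_P^{-2}$. Suppose that its inertial decay rates at gaps below $1/l_P$ are at least half the standard ones. Then*

$$\sup_{w>0}\dot F_0(w)\ge c\,A^4l_P^3.\tag{8}$$

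The function in (i) satisfies the hypotheses of (ii). The least possible uniform deviation from the Planck law is therefore of exact order $A^4l_P^3$.

Some ceiling on the acceleration is unavoidable. On a hyperbola of acceleration $a$, take three points whose consecutive separations are $a^{-1/4}$ in Planck units. As $a\to\infty$, the separation of the outer points diverges. If $f$ is continuous and vanishes at infinity, the $3\times3$ matrix of its values acquires the limiting eigenvalue $(1-\sqrt2)f(0)$, which is negative.

## III. Deformed two-point functions

### A. Removing the short scales

Fix a real $b\in C_0^\infty((1,2))$ such that $\beta=b^2$ satisfies $\int\beta(y)\,dy/y=1$. Define two Schwartz functions,

$$\rho_1(t)=\frac13\int k^3\beta(k)e^{-ikt}dk,\qquad \rho(t)=\frac13\int\frac{(k^3\beta)'}{k}\,e^{-ikt}dk .$$

Integration by parts gives $\rho'=t\rho_1$. The component at scale $E$ is $r_E(t)=E^2\rho(Et)$. Its spectral density $m_E$ and its derivative are

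$$m_E(k)=k\left(1-\tfrac13E\partial_E\right)\beta(k/E),\qquad r_E'(t)=t\,E^4\rho_1(Et).\tag{9}$$

It follows that $f_0=\int_0^\infty r_E\,dE/E$ as distributions. We damp the components above the Planck scale by setting

$$f_\Lambda=\int_0^\infty\chi(E)\,r_E\,\frac{dE}{E},\qquad \chi(E)=\min\{1,(\Lambda/E)^{5/2}\}.\tag{10}$$

Another integration by parts gives the spectral density of $f_\Lambda$:

$$m_\Lambda(k)=k\int_0^\infty\chi_*(E)\,\beta(k/E)\frac{dE}{E},\qquad 
\chi_*=\chi+\tfrac13E\chi'=\begin{cases}1,&E<\Lambda,\\ \chi/6,&E>\Lambda.\end{cases}\tag{11}$$

Thus $m_\Lambda\ge0$, and $m_\Lambda=k_+$ for all $k\le\Lambda$. Moreover,

$$|f_\Lambda|\le f_\Lambda(0)=\tfrac56\Lambda^2\int y\beta(y)\,dy\le\tfrac{10}3\Lambda^2.$$

The difference $f_\Lambda-f_0$ decays faster than any power at large $|\tau|$. Using either $\chi\le1$ or $\chi\le(\Lambda/E)^{5/2}$ in (10), we also obtain

$$|\tau^jf_\Lambda^{(j)}(\tau)|\le C\min(\Lambda^2,\tau^{-2}),\qquad j=0,1,2,3.\tag{12}$$

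### B. Adding invariant noise

The function $f_\Lambda$ never excites an inertial detector. Section V shows that, for this very reason, it is not $A$-positive. Our deformation is

$$f=f_\Lambda+N,\qquad N(\tau)=\pi\nu K e^{-K|\tau|},\qquad K=\frac{\Lambda^2}{A},\qquad \nu=C_2\frac{A^4}{\Lambda^3}.\tag{13}$$

The numerical constant $C_2$ is fixed in Section IV D. The spectral density of $N$ is $m_N=\nu/(1+k^2/K^2)$.

Since $N(0)=\pi C_2A^3/\Lambda$, we have $|W|\le\Lambda^2$ when $A/\Lambda$ is small. At spacelike distance $d$ we set $4\pi^2W=\int m_\Lambda e^{-kd}dk+N(d)$. This extension is continuous, obeys the same bound and approaches $W_0$ at large $d$. The commutator then vanishes outside the light cone.

### C. Relation to other approaches

Several results protect the Unruh temperature without addressing positivity. Alkofer et al. [8] obtain exact detailed balance from invariance and analyticity, and note that softening the ultraviolet behavior introduces ghosts. Carballo-Rubio et al. [9] give conditions for thermalization in more general deformed theories. The nonlocal form factors of [10] leave the Wightman function unchanged, and hence singular.

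Positivity of the standard two-point function along worldlines is the basis of Fewster's quantum inequalities [11]. Our proof of (i) uses Calderón's reproducing formula [12], following the wave-packet approach to lower bounds of Córdoba and Fefferman [13]. The gain of two orders over the elementary estimate is analogous to the Fefferman–Phong inequality [14], although we do not use that theorem.

## IV. Response of a detector with bounded acceleration

### A. Kinematics

Let $U=\dot x$, and let $e_i$ be a Fermi–Walker triad, so that $\dot U=a_ie_i$ and $\dot e_i=a_iU$ with $|\mathbf a|\le A$. Choose $\boldsymbol\xi(s)\in\mathbb R^3$ with $\ddot{\boldsymbol\xi}=\mathbf a$, and write

$$x(s)-x(s')=T\,U(s')+X_i\,e_i(s').$$

The frames at $s$ and $s'$ are related by a time-ordered exponential of boost generators. Its odd terms exchange time and space components, while its even terms do not. For $A|t|\le1$, the components of $U(s)$ in the frame at $s'$ are therefore

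$$1+\tfrac12|\dot{\boldsymbol\xi}(s)-\dot{\boldsymbol\xi}(s')|^2+O(A^4t^4),\qquad \dot{\boldsymbol\xi}(s)-\dot{\boldsymbol\xi}(s')+O(A^3|t|^3).$$

We integrate these and use $\tau^2=-\iint U(s_1)\cdot U(s_2)\,ds_1ds_2$. For $A|t|\le1$ this gives

$$T=t+O(A^2|t|^3),\qquad \mathbf X=\boldsymbol\zeta+O(A^3t^4),\qquad \tau=t+\frac{\delta}{2t}+O(A^4|t|^5),\tag{14}$$

where $\boldsymbol\zeta=\boldsymbol\xi(s)-\boldsymbol\xi(s')-t\dot{\boldsymbol\xi}(s')$ and, with $\dot B=|\dot{\boldsymbol\xi}|^2$,

$$\delta=\tfrac12\iint|\dot{\boldsymbol\xi}(s_1)-\dot{\boldsymbol\xi}(s_2)|^2ds_1ds_2=t\,[B(s)-B(s')]-|\boldsymbol\xi(s)-\boldsymbol\xi(s')|^2.\tag{15}$$

The bounds $|\boldsymbol\zeta|\le At^2/2$ and $0\le\delta\le A^2t^4/12$ hold for all $t$.

We also need global bounds on $\tau$. From $\partial_{s'}\mathbf X=-T\mathbf a$ and $\partial_{s'}\tau^2=-2T$ we get $|\mathbf X|\le A\tau^2/2$. Denoting partial derivatives by subscripts,

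$$\tau_{s'}^2=1+|\mathbf X|^2/\tau^2,\qquad \tau\tau_{s's'}=1+\mathbf a\cdot\mathbf X-\tau_{s'}^2 .$$

The same argument applies at the other endpoint. In addition, $\tau\tau_{ss'}$ is the scalar product of the parts of $U(s)$ and $U(s')$ orthogonal to the chord, each of length at most $A|\tau|/2$. Hence

$$|\tau|\ge|t|,\qquad \tau_s,\,-\tau_{s'}\in\left[1,\sqrt{1+A^2\tau^2/4}\right],\qquad |\tau_{ss}|,\,|\tau_{ss'}|\le A^2|\tau|.\tag{16}$$

Finally, let $\ell=(1,\mathbf n_0)$ be null in some fixed frame and put $z(s)=-\ell\cdot x(s)$. Then $\dot z>0$ and $|\ddot z|\le A\dot z$, so that

$$|z(s)-z(s')|\ge\frac{1-e^{-A|t|}}{A}\,\max\{\dot z(s),\dot z(s')\}.\tag{17}$$

### B. The standard response, scale by scale

The undeformed probability is the mode sum

$$P_0[h]=\int\frac{d^3p}{4\pi|\mathbf p|}\,|H(p)|^2,\qquad H(p)=\int h(s)\,e^{-ip\cdot x(s)}ds,$$

taken over the future light cone. Define

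$$\psi(u)=\int\sqrt{\frac{\omega}{2\pi}}\;b(\omega)\,e^{i\omega u}d\omega,\qquad Z(s',p)=\int h(s)\,\psi\big(-p\cdot(x(s)-x(s'))\big)\,ds .$$

The variable $-p\cdot x(s')$ increases at the rate $E=-p\cdot U(s')$. Plancherel's theorem in this variable gives

$$\int E\,|Z|^2ds'\le\int\omega\beta(\omega)\,|H(\omega p)|^2d\omega .$$

We integrate over $p$. On the right, scaling and the normalization of $\beta$ give $P_0[h]$. On the left we write $p=E\,(U+n_ie_i)$ in the frame at $s'$. The invariant measure is then $E\,dE\,d\mathbf n$, where $d\mathbf n$ is the normalized solid angle. Thus

$$P_0[h]\ge\int_0^\infty S_E\frac{dE}{E},\qquad S_E=E^3\iint\left|\int h(s)\,\psi\big(E(T-\mathbf n\cdot\mathbf X)\big)\,ds\right|^2d\mathbf n\,ds'.\tag{18}$$

Every $S_E$ is nonnegative. We may therefore discard the scales $E\lesssim A$, where an expansion in the acceleration would fail.

Split the inner integral in (18) as $Z_0-\mathbf n\cdot\mathbf Z_1+Z_2$, with

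$$Z_0=\int h\,\psi(Et)\,ds,\qquad \mathbf Z_1=E\int h\,\psi'(Et)\,\boldsymbol\zeta\,ds .$$

We claim that, in $L^2(d\mathbf n\,ds')$,

$$\|Z_2\|\le CA^2E^{-3}\|h\|.\tag{19}$$

Put $u=T-\mathbf n\cdot\mathbf X$. With $\ell$ parallel to $p$, we have $u=[z(s)-z(s')]/\dot z(s')$.

*The region $A|t|\le1$.* Here (17) gives $u/t\ge1/2$. By (14) and Taylor's formula, the kernel of $Z_2$ is bounded by

$$C(EA^2|t|^3+E^2A^2t^4)(1+E|t|)^{-6}\le CA^2E^{-2}(1+E|t|)^{-2}.$$

Schur's bound gives a contribution of the size (19).

*The region $A|t|>1$.* The two subtracted terms, $\psi(Et)$ and $E\psi'(Et)\,\mathbf n\cdot\boldsymbol\zeta$, satisfy the same kernel bound. For the remaining term we use $|\psi(Eu)|\le C|Eu|^{-3}$.

Write $\Delta z=z(s)-z(s')$, and let $d\ell$ be the normalized solid angle in the fixed frame. The aberration formula is $d\mathbf n=d\ell/\dot z(s')^2$; in particular, $\int d\ell/\dot z^2=1$. We apply the Cauchy–Schwarz inequality with weight $\dot z(s)$ and then use (17). With all integrals restricted to $A|t|>1$,

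$$\begin{aligned}
\iint\Big(\int |h||u|^{-3}ds\Big)^2d\mathbf n\,ds'
&=\int d\ell\int ds'\,\dot z(s')^4\Big(\int|h||\Delta z|^{-3}ds\Big)^2\\
&\le CA^2\int d\ell\int ds\,\frac{|h|^2}{\dot z(s)}\int\frac{\dot z(s')^2}{|\Delta z|^{3}}\,ds'\\
&\le CA^4\int ds\,|h|^2\int\frac{d\ell}{\dot z(s)^2}=CA^4\|h\|^2 .
\end{aligned}$$

This proves (19).

The monopole term $Z_0$ gives exactly

$$E^3\|Z_0\|^2=M_E\equiv\int k\,\beta(k/E)\,|\tilde h|^2dk.$$

For the dipole term, fix $\varphi\in C_0^\infty((1/2,4))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[1,2]$. Define $\tilde h_E=\varphi(k/E)\tilde h$ and $h^\perp=h-h_E$. Schur's bound gives $\|\mathbf Z_1[h]\|\le CAE^{-2}\|h\|$.

Both $\psi'(Et)$ and $t\psi'(Et)$ annihilate $h^\perp$. Only the term $\boldsymbol\xi(s)$ of $\boldsymbol\zeta$ therefore contributes to $\mathbf Z_1[h^\perp]$, and

$$\tfrac13E^3\|\mathbf Z_1[h^\perp]\|^2=D_E\equiv\frac13\int k^3\beta(k/E)\,\big|\widetilde{\boldsymbol\xi h^\perp}\big|^2dk\le \frac{CA^2}{E}\|h\|^2 .$$

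The monopole and dipole terms are orthogonal on the sphere, and $\int n_in_j\,d\mathbf n=\delta_{ij}/3$. Using $|x+y|^2\ge(1-\epsilon)|x|^2-\epsilon^{-1}|y|^2$, we find for $0<\epsilon<1$

$$S_E\ge(1-\epsilon)(M_E+D_E)-\frac{CA^2}{E}\|h_E\|\|h\|-\frac{CA^4}{\epsilon E^3}\|h\|^2.\tag{20}$$

If the nonnegative dipole term is dropped at the outset, (20) holds with both $D_E$ and the $\|h_E\|$ term omitted.

### C. Deforming the two-point function

By (9) and (14),

$$r_E(\tau)=r_E(t)+\tfrac12\,\delta\,E^4\rho_1(Et)+O\!\left(A^4E^{-2}(1+E|t|)^{-2}\right).\tag{21}$$

For $A|t|\le1$ this is Taylor's formula. For $A|t|>1$, each of the three explicit terms separately satisfies the remainder bound, because $|\tau|\ge|t|$.

The term containing $\delta$ has operator norm at most $CA^2/E$. We evaluate it on $h^\perp$ using (15). Convolution with $\rho_1(Et)$ or with $t\rho_1(Et)$ annihilates $h^\perp$, so only the cross term $2\,\boldsymbol\xi(s)\cdot\boldsymbol\xi(s')$ survives. That term gives precisely $D_E$. Hence

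$$P_{r_E}[h]=\int m_E|\tilde h|^2dk+D_E+O\!\left(\frac{A^2}{E}\|h_E\|\|h\|+\frac{A^4}{E^3}\|h\|^2\right).\tag{22}$$

The functions $r_E$ were chosen so that the same $D_E$ appears in (20) and (22).

We now substitute these estimates into

$$P_{f_\Lambda}[h]=P_0[h]-\int_\Lambda^\infty(1-\chi)P_{r_E}[h]\frac{dE}{E}\ \ge\ \int_{\Lambda/4}^\infty\big[S_E-(1-\chi)P_{r_E}\big]\frac{dE}{E}.\tag{23}$$

Take $\epsilon=\chi(E)/12$, and use the version of (20) without the dipole for $E<\Lambda$. For $E>\Lambda$ the coefficient of $D_E$ is $11\chi/12$, so these terms can be discarded. By (11), the coefficient of $|\tilde h(k)|^2$ is

$$k\int_{\Lambda/4}^\infty\left(\chi_*-\frac{\chi}{12}\right)\beta(k/E)\frac{dE}{E}.$$

This is nonnegative everywhere, and it is at least $k\chi(k)/12$ for $k\ge\Lambda/2$.

It remains to bound the errors. For any $\eta>0$,

$$\frac{A^2}{E}\|h_E\|\|h\|\le\eta\,E\chi\,\|h_E\|^2+\frac{A^4}{\eta\,\chi E^3}\|h\|^2 ,$$

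and the frequency support of $h_E$ gives

$$\int_\Lambda^\infty E\chi\,\|h_E\|^2\frac{dE}{E}\le C\int_{\Lambda/2}^\infty k\chi(k)\,|\tilde h|^2dk .$$

For a small numerical $\eta$, these terms are absorbed by the positive coefficient just found. All other errors are bounded by a multiple of

$$A^4\|h\|^2\int_{\Lambda/4}^\infty\frac{dE}{\chi E^4},$$

which converges because $5/2<3$. We conclude that

$$P_{f_\Lambda}[h]\ge-C_1A^4\Lambda^{-3}\|h\|^2.\tag{24}$$

By (12) and (16), $P_{f_\Lambda}$ is a bounded form, so (24) extends to all $h\in L^2$.

### D. Restoring positivity

White noise of strength $A^4\Lambda^{-3}$ would compensate (24), but it is unbounded. We must show that the bounded noise (13) is enough.

For a function $G$, put $V_G(s,s')=G(\tau)-G(t)$, and use the same symbol for the associated form. Suppose that $|\tau^jG^{(j)}(\tau)|\le\phi(|\tau|)$ for $0\le j\le3$ and $\tau\neq0$, with $\phi$ bounded and nonincreasing. Then

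$$|V_G|\le CA^2t^2\phi(|t|),\qquad |\partial_s^2V_G|+|\partial_s\partial_{s'}V_G|\le CA^2\phi(|t|).\tag{25}$$

To see this, write

$$\partial_s^2V_G=G''(\tau)(\tau_s^2-1)+G'(\tau)\,\tau_{ss}+\big[G''(\tau)-G''(t)\big].$$

The first two terms are controlled by (16). For $A|t|\le1$ the bracket is controlled by $|\tau-t|\le CA^2|t|^3$. For $A|t|>1$ it is at most $2\phi(|t|)/t^2$. The mixed derivative and $V_G$ itself are treated in the same way. Since $V_G$ and its first derivatives vanish on the diagonal, no delta functions arise.

For $G=f_\Lambda$, the bound (12) gives $\int\phi\le C\Lambda$. For $G=N$ we can take $\phi=C\nu Ke^{-K|t|/2}$. The operator norms therefore satisfy

$$\|V_N\|\le \frac{C\nu A^2}{K^2},\qquad \|\partial_s^2V_f\|+\|\partial_s\partial_{s'}V_f\|\le CA^2(\Lambda+\nu).$$

Split $h=h_1+h_2$, with spectra in $|k|\le K$ and $|k|\ge K$ respectively. Let $\|h\|_*^2=\|h_1\|^2+K^2\|\partial^{-1}h_2\|^2$, so that $\int m_N|\tilde h|^2dk\ge\pi\nu\|h\|_*^2$. Since $m_\Lambda\ge0$,

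$$P_f[h]\ge P_{f_\Lambda}[h_1]+\pi\nu\|h\|_*^2+V_N[h_1]+2\,\mathrm{Re}\,V_f[h_2,h_1]+V_f[h_2].$$

In the mixed term we integrate by parts twice in $s$. In the last term we integrate by parts once in each variable. Together with (24), this yields

$$P_f[h]\ge\left[\pi\nu-\frac{C_1A^4}{\Lambda^3}-\frac{CA^2}{K^2}(\Lambda+\nu)\right]\|h\|_*^2 .\tag{26}$$

Here $A^2/K^2=(A/\Lambda)^4$. The bracket is positive if we first choose $C_2$ large and then take $A/\Lambda$ small. Thus $W$ is $A$-positive.

### E. The thermal spectrum

By (21), $P_{f_\Lambda}-P_0$ equals $\int(m_\Lambda-k_+)|\tilde h|^2dk$ plus a bounded form. We may therefore apply the preceding formulas to Schwartz functions.

Let $h$ have spectrum in $k\le\Lambda/2$. Then $h_E=0$ for all $E\ge\Lambda$, and (22) gives

$$P_{f_\Lambda}[h]-P_0[h]=-\int_\Lambda^\infty(1-\chi)D_E\frac{dE}{E}+O(A^4l_P^3\|h\|^2).\tag{27}$$

Also, $|P_N[h]|\le2\pi\nu\|h\|^2$ by Schur's bound. On an arbitrary worldline with acceleration at most $A$, the response therefore differs from the standard one by at most $CA^2l_P\|h\|^2$.

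For uniform acceleration $a$, the function $\boldsymbol\xi$ is a polynomial. Multiplication by it does not enlarge the spectrum of $h$, so $D_E=0$. The error in (27) is then $O(a^4l_P^3\|h\|^2)$. On this worldline the forms are diagonal in frequency, with multipliers $2\pi\dot F_a(-k)$. This proves (7) and completes part (i).

To compare directly with (3), one can subtract the inertial excitation rate, as in [3]. By (25), the remaining deviation from the Planck law is

$$O\!\left(a^2l_P\left[(al_P)^2+(Al_P)^6\right]\right).$$

This is parametrically smaller than the correction in (3) for every $a\le A$.

## V. Oscillating detectors and the least possible noise

We now prove part (ii), in units with $\Lambda=1$. Positivity on an inertial worldline and Bochner's theorem show that $m$ is a positive measure, with total mass $f(0)\le4\pi^2$. By hypothesis, $m\ge k/2$ on $(0,1)$.

Let $\mathcal N$ be the essential supremum in (8). We regard it as infinite if $m$ has a singular part on $k<0$; in that case there is nothing to prove. We shall exhibit one worldline and one switching function whose probability is negative unless $\mathcal N\ge cA^4$.

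Fix $\eta=1/(192\pi^2)$. Choose a smooth function $\gamma$, supported in $[1,R]$, which increases from $0$ to $1$ on $[1,2]$ and then decreases to $0$ with $|q\gamma'(q)|\le\eta/2$. This is possible for a sufficiently large numerical $R$. Define $g$ by $\tilde g(q)=\gamma(q)/q^2$, and put $\Omega=2R$.

Using inertial time $y$ as the parameter, consider

$$x(y)=\big(y,\ \epsilon\,\xi(y),\ 0,\ 0\big),\qquad \xi=\cos\Omega y,\qquad h=h_0+\epsilon^2h_2,$$

$$h_0=8\,g\,e^{2i\Omega y},\qquad h_2=-g''.\tag{28}$$

The Jacobian $ds/dy$ has been absorbed in $h$. Since $f$ is bounded, positivity extends to this Schwartz function. For small $\epsilon$ the proper acceleration is at most $2\epsilon\Omega^2$, so we take $\epsilon=A/(2\Omega^2)$.

Both $h_0$ and $\xi h_0$ have purely negative spectrum. The positive-frequency part of $\xi^2h_0$ is $2g$.

We can write $P_f[h]=\int\Theta_\epsilon(k)\,dm(k)$, where

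$$\Theta_\epsilon(k)=\iint\overline{h(y)}\,h(y')\,e^{-ik\tau}dy\,dy',\qquad \tau=t\sqrt{1-\epsilon^2(\Delta\xi/t)^2}.$$

In this section $t=y-y'$ and $\Delta\xi=\xi(y)-\xi(y')$. The phase is smooth, its derivatives grow at most polynomially, and $\partial_y\tau\ge1/2$ for small $\epsilon$. Repeated integration by parts shows that every $\epsilon^2$-derivative of $\Theta_\epsilon$ decreases rapidly in $k$, uniformly for small $\epsilon$. Hence

$$\Theta_\epsilon=\Theta^{(0)}+\epsilon^2\Theta^{(1)}+\epsilon^4\Theta^{(2)}+O(\epsilon^6)$$

uniformly in $k$, with continuous and integrable coefficients.

To compute the coefficients for $k>0$, expand

$$e^{-ik\tau}=G_0-\tfrac12\epsilon^2(\Delta\xi)^2G_1+\tfrac18\epsilon^4(\Delta\xi)^4G_2+\dots,\qquad G_0=e^{-ikt},\quad G_{j+1}=G_j'/t.$$

The powers of $\Delta\xi$ cancel the poles at $t=0$, so we may use the prescription $t-i0$. Then $G_j=\int\mu_j(q)e^{-iqt}dq$, with

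$$\mu_0=\delta(q-k),\qquad \mu_1=k\,\theta(q-k),\qquad \mu_2=\tfrac12k(q^2-k^2)\,\theta(q-k).$$

All three are supported at positive frequency. Every term containing $h_0$ or $\xi h_0$ as one of its two factors therefore vanishes, and $\Theta^{(0)}=\Theta^{(1)}=0$ for $k>0$. At fourth order only the pairings of $h_2$ and $\xi^2h_0$ survive:

$$\begin{aligned}
\Theta^{(2)}(k)&=\int|\tilde g|^2\big(q^4\mu_0-2q^2\mu_1+3\mu_2\big)\,dq\\
&=\gamma(k)^2-\frac12\int_k^\infty\left(\frac{k}{q^2}+\frac{3k^3}{q^4}\right)\gamma^2\,dq\\
&=-\frac12\int_k^\infty\left(\frac kq+\frac{k^3}{q^3}\right)(\gamma^2)'\,dq .
\end{aligned}\tag{29}$$

The decreasing part of $\gamma$ contributes at most $\eta$ to (29). The increasing part contributes a nonpositive amount for all $k>0$, and at most $-k/4$ for $k\le1$. All three coefficients vanish at $k=0$ by continuity. Consequently,

$$\int_{k\ge0}\Theta^{(2)}dm\le-\int_0^1\frac k4\cdot\frac k2\,dk+4\pi^2\eta=-\frac1{48}.$$

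The negative frequencies contribute at most $C\mathcal N$ through the three coefficients. We arrive at

$$0\le P_f[h]\le C\mathcal N-\frac{\epsilon^4}{48}+C\epsilon^6.\tag{30}$$

For small $A$ this gives $\mathcal N\ge cA^4$, which is (8).

The argument does not depend on allowing complex switching. Replace $h$ by $h+\bar h\,e^{2iws(y)}$, with $w=6\Omega$. This is $e^{iws}$ times a real function, so it describes a detector of fixed gap. Through order $\epsilon^4$, the added term has negative spectrum even after multiplication by the powers of $\xi$ that occur. Equation (29) is therefore unchanged.

The same proof gives a qualitative statement with no assumption on decay rates. Suppose that $m$ is finite, vanishes on $k<0$, and has some mass on $k>0$. Choose units in which $\int_0^1k\,dm>0$, and take $\eta$ small enough. Then $P_f[h]<0$ for all sufficiently small $\epsilon$. Thus:

*A continuous bounded invariant two-point function that never excites inertial detectors is either constant at timelike separation, or it gives negative probabilities on worldlines of arbitrarily small acceleration.*

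## VI. Detectors in de Sitter space

In the de Sitter invariant vacuum, a massless conformally coupled field has the two-point function $f_0(\tau)/4\pi^2$. Here $\tau$ is the chordal time in the five-dimensional embedding space. Replacing $f_0$ by (13) preserves de Sitter invariance.

Let $H$ be the Hubble rate. Along a geodesic, or along a worldline of uniform acceleration $a$, one has [15]

$$\tau=\frac{2}{\bar a}\sinh\frac{\bar at}{2},\qquad \bar a=\sqrt{H^2+a^2}.$$

The kernel is the same as on a Minkowski hyperbola of acceleration $\bar a$. For $\bar a\le A$, all transition probabilities of these observers are therefore nonnegative, and (7) holds at the temperature $\bar a/2\pi$.

## VII. Black hole radiation from a time-dependent collapse

As in [3], we use the two-dimensional conformal description of the outgoing radiation, in which the potential barrier enters only through transmission coefficients. Let $s$ now denote retarded time, and let $v(s)$ be the ray-tracing function. The deformed correlator is

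$$\langle\partial\phi(s)\,\partial\phi(s')\rangle=\frac{f(\tau)}{4\pi},\qquad \tau=\frac{v(s)-v(s')}{\sqrt{\dot v(s)\dot v(s')}}.\tag{31}$$

The choice $f=f_0$ gives the standard theory, and (31) is Möbius invariant for every $f$. A normalized outgoing packet $\bar h$, where $h$ has negative spectrum, contains $P_f[h]/\pi$ quanta.

Let $Q=-\frac12\{v,s\}$, where the braces denote the Schwarzian derivative. The standard energy flux is $Q/12\pi$. We assume only that

$$0\le Q(s)\le A^2/4 .\tag{32}$$

For example, a collapsing null shell has $s=v-\kappa^{-1}\ln y$, with $y=\kappa(v_H-v)$. This gives $Q=\kappa^2(1+4y)/[4(1+y)^4]$, so (32) holds at all times when $\kappa\le A$.

**Proposition.** *Under (32), the function (13) satisfies $P_f[h]\ge0$ for all $h$. For every outgoing packet,*

$$|P_f[h]-P_0[h]|\le CA^4l_P^3\|h\|^2.\tag{33}$$

The constants in (13) can be chosen so that the Theorem and the Proposition hold simultaneously.

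*Proof.* The function $\tau$ satisfies $\tau_{ss}=Q(s)\tau$, with $\tau=0$ and $\tau_s=1$ at $s=s'$. The corresponding equation holds in $s'$, and $\tau\tau_{ss'}=1+\tau_s\tau_{s'}$. Together with (32), these identities imply (16). Section IV D therefore applies unchanged once we have established (24).

Choose $J$ with $J'''=Q$. Iterating the equation for $\tau$ once gives, for $A|t|\le1$,

$$\tau=t+\sigma+O(A^4|t|^5),$$

$$\sigma=\int_{s'}^s(s-s_1)(s_1-s')Q(s_1)\,ds_1=t\,[J'(s)+J'(s')]-2[J(s)-J(s')].$$

The bound $|\sigma|\le A^2|t|^3/24$ holds for all $t$. Thus (21) holds with middle term $r_E'(t)\,\sigma$. Each term of $\sigma$ involves $J$ at only one endpoint, so this form vanishes on $h^\perp$. We obtain (22) with $D_E=0$, and (33) follows as in Section IV E.

It remains to replace (18) and (20). The kernel $V_0=t^{-2}-\tau^{-2}$ is bounded by $\min(CA^2,t^{-2})$, and it satisfies

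$$|\partial_s^jV_0|\le CA^2|t|^{-j},\qquad j=0,1,2.$$

For $A|t|\le1$ this follows from $\tau/t=1+O(A^2t^2)$, $\tau_s=1+O(A^2t^2)$ and $\tau_{ss}=Q\tau$. For $A|t|>1$ it follows from (16).

Define $\tilde g_E=\beta(k/E)\tilde h$. Split $V_0$ smoothly at $|t|\sim1/E$, and integrate the outer part twice by parts in $s$. Schur's bound gives, for any $h'\in L^2$,

$$|V_0[g_E,h']|\le \frac{CA^2}{E}\|g_E\|\|h'\|,\qquad \|g_E\|^2\le \frac{CM_E}{E}.$$

Let $g=\int_{\Lambda/4}^\infty g_E\,dE/E$. Then $\tilde g=\vartheta\tilde h$ with $0\le\vartheta\le1$. The standard form $P_0$ is positive, so $P_0[h-g]\ge0$. Using $2\vartheta-\vartheta^2\ge\vartheta$, we get

$$\begin{aligned}
P_0[h]&\ge\int k\,(2\vartheta-\vartheta^2)|\tilde h|^2dk+\mathrm{Re}\,V_0[g,2h-g]\\
&\ge\int_{\Lambda/4}^\infty\left[\left(1-\frac{\chi}{12}\right)M_E-\frac{CA^4}{\chi E^3}\|h\|^2\right]\frac{dE}{E}.
\end{aligned}$$

This is the lower bound used in (23), without the dipole terms. The rest of Section IV C now gives (24). ∎

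For the late-time map $v=v_H-\kappa^{-1}e^{-\kappa s}$, with transmission coefficients $t_l$, the occupation numbers are nonnegative and equal

$$|t_l(w)|^2\left[\frac1{e^{2\pi w/\kappa}-1}+O\!\left(\frac{A^4l_P^3}{w}\right)\right].\tag{34}$$

## VIII. Conclusions

A finite Planck-scale coincidence limit and exact Lorentz invariance are compatible with nonnegative probabilities for every detector of acceleration at most $A\ll1/l_P$. They are not compatible with an exactly stable inertial vacuum as well. The least excitation rate that must be allowed is of order $A^4l_P^3$.

The function (13) attains this order and reproduces the Unruh, Gibbons–Hawking and Hawking spectra to the same accuracy. It needs no calibration of the detector, and it remains positive for nonstationary motion and collapse. Its inertial excitation rate, integrated over all gaps, is of order $A^3l_P$. This is small compared with the integrated thermal rate $A^2/48\pi$ at acceleration $A$.

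Our results have several limits. The constants are not optimized, and optimality is proved only in Minkowski space. Positivity holds along one worldline at a time, so it does not define a positive-metric field throughout spacetime, which [1] excludes. We also make no claim to remove the trans-Planckian precursors discussed by Helfer [16]. Finally, (8) bounds the supremum over all gaps, and its proof uses gaps above the Planck scale. Whether the unavoidable noise can be confined entirely to such gaps remains open.
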